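\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\gl{\mathfrak{gl}}
\def\tg{\widetilde{\mathfrak g}}
\def\tp{\widetilde{\mathfrak p}}
\def\cg{\check{\mathfrak g}}
\def\cp{\check{\mathfrak p}}
\def\ab{{\operatorname{ab}}}
\def\ne{{\operatorname{ne}}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\id{\operatorname{id}}
\def\F{\operatorname{F}}
\def\Pr{\operatorname{Pr}}

\title[Highest weight theory via a Casimir element]
{\boldmath Highest weight theory for finite $W$-algebras via a Casimir element}
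\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verma modules for a finite $W$-algebra rest on a theorem of Brundan, Goodwin and
Kleshchev, which identifies a natural subquotient with the $W$-algebra of a Levi
subalgebra. We give a short proof of this theorem, including the explicit form of
the isomorphism. The point is that a finite $W$-algebra is the centralizer of one
quadratic element, whose Harish-Chandra projection can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Let $e$ be a nilpotent element of a complex reductive Lie algebra $\g$, and let
$U(\g,e)$ be the associated finite $W$-algebra \cite{P1,GG}. Brundan, Goodwin and
Kleshchev \cite{BGK} showed how to study its representations by highest weights.
Their starting point is a minimal Levi subalgebra $\g_0$ containing $e$, and a
parabolic subalgebra with Levi factor $\g_0$. The center of $\g_0$ acts on
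$U(\g,e)$. Write $U(\g,e)_0$ for the zero weight space, and $U(\g,e)_{0,\sharp}$
for its intersection with the left ideal generated by the positive restricted root
spaces. Their main result \cite[Theorem 4.3]{BGK} says that a Harish-Chandra
projection $\pi$, followed by an explicit shift $S_{-\gamma}$, induces an isomorphism
$$
U(\g,e)_0/U(\g,e)_{0,\sharp}\stackrel{\sim}{\longrightarrow}U(\g_0,e).
$$
This is what allows Verma modules to be induced from $U(\g_0,e)$-modules.

The difficult part is to see that $S_{-\gamma}\circ\pi$ takes values in
$U(\g_0,e)$ at all. Both $W$-algebras are defined as invariants of nilpotent Lie
algebras, and the projection is not equivariant; see Section~\ref{sEx}.
In \cite{BGK} this is overcome by embedding both sides in BRST complexes,
calculating the differential on the image, and comparing the two complexes
\cite[Lemmas 2.6--2.7, Theorems 2.8 and 4.3]{BGK}. Bijectivity is then proved with a
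second filtration on $U(\g,e)$, whose associated graded algebra is $U(\g^e)$
\cite[Theorems 3.3 and 3.8]{BGK}. Losev \cite{L2} found a different construction of
such an isomorphism. It uses his decomposition, obtained from Fedosov quantization
\cite{L1}, of a completion of $U(\g)$ as the tensor product of a $W$-algebra and a
Weyl algebra; the two shifts are compared in \cite[Remark 5.5]{L2}. Non-minimal Levi
subalgebras are treated in \cite{L2} and by Brown and Goodwin \cite{BrG}.

The proof given here needs no BRST complex, no completions and no second filtration.
We adjoin an abelian copy of $\g$ and observe that $U(\g,e)$ is cut out by the single
equation
$$
[u,L]=0,
$$
where $L$ is a truncated Casimir element (Theorem~\ref{cent}). Any algebra
homomorphism preserves an equation of this kind. So it is enough to apply
$S_{-\gamma}\circ\pi$ to $L$ itself, and the result is the corresponding element for
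$\g_0$ plus a central term (Lemma~\ref{key}). Bijectivity follows by taking leading
terms. The only fact about $W$-algebras that we quote is the PBW theorem of Premet and
Gan--Ginzburg (Theorem~\ref{GG}). It is quoted in \cite{BGK} as well, and we use it
only in this last step. We allow any Levi subalgebra containing $e$, since this
costs nothing.

Several ingredients have precedents. The Casimir element in question is that of the
Takiff algebra \cite{T}. Its truncation $L$ is a universal form of the Lax matrix from
which De Sole, Kac and Valeri \cite[\S4]{DKV} produce elements of $U(\g,e)$ as
quasideterminants. In type A, operators that come from the Casimir tensor and commute
with a $W$-algebra underlie the Schur--Weyl duality of Brundan and Kleshchev
\cite{BK}. Our formula (\ref{comm}) is a counterpart of \cite[Lemma 2.7]{BGK}, with
commuting variables in place of ghosts. Finally, the comparison of the Slodowy slices
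for $\g$ and $\g_0$ in the last step is a standard idea, familiar from Losev's work.
What we contribute is the use of $L$ to characterize $U(\g,e)$ and to construct the
homomorphism.

Section 2 describes $U(\g,e)$ as a centralizer, Section 3 recalls the PBW theorem,
and Section 4 proves the main theorem (Theorem~\ref{main}). Section 5 contains a small
example. All vector spaces are over $\C$, and $\a^x$ denotes the centralizer of $x$ in
$\a$.

\section{Two descriptions of finite $W$-algebras}

\subsection{Description by invariants}\label{sDef}
We adopt the setting of \cite[\S\S2.1--2.2]{BGK}. Thus $\g$ is the Lie algebra of a
connected reductive group, $(.|.)$ is a non-degenerate invariant symmetric form on it,
and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, possibly zero. Fix a Cartan subalgebra
$\t\ni h$ for which $\t^e$ is a maximal toral subalgebra of $\g^e\cap\g^h$. Fix also a
good grading $\g=\bigoplus_{j\in\Z}\g(j)$, meaning a Lie algebra grading with
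$e\in\g(2)$, $\t\subseteq\g(0)$ and $\g^e\subseteq\bigoplus_{j\geq0}\g(j)$. Put
$$
\p:=\bigoplus_{j\geq0}\g(j),\quad
\n:=\bigoplus_{j<0}\g(j),\quad
\m:=\bigoplus_{j\leq-2}\g(j),\quad
\k:=\g(-1),\quad
\chi:=(e|.).
$$
The grading is the eigenspace decomposition of $\ad h'$ for some $h'\in\t$. So root
vectors are homogeneous, and $\g(i)\perp\g(j)$ unless $i+j=0$. Elements of $\t^e$
centralize $e$ and $h$, hence also $f$. Applied to $h'-h$, this gives $f\in\g(-2)$.
By $\mathfrak{sl}_2$-theory the form pairs $\g^e$ perfectly with $\g^f$, so
$\g^f\subseteq\bigoplus_{j\leq0}\g(j)$.

A {\em non-linear Lie algebra} is a vector space $\a$ with a Lie bracket on
$\C\oplus\a$ for which $\C$ is central. Its enveloping algebra $U(\a)$ is obtained from
that of $\C\oplus\a$ by identifying $1\in\C$ with the unit. By the ordinary PBW theorem,
the ordered monomials in any ordered basis of $\a$ are a basis of $U(\a)$.

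Let $\k^\ne$ be a copy of $\k$ with bracket $[x^\ne,y^\ne]:=\chi([y,x])$. Form the
non-linear Lie algebras $\tg:=\g\oplus\k^\ne$ and $\tp:=\p\oplus\k^\ne$, in which the
two summands commute. Setting $x^\ne:=0$ for $x\in\m$, define
$$
\widetilde x:=x-\chi(x)-x^\ne\qquad(x\in\n).
$$
Then $[\widetilde x,\widetilde y]=\widetilde{[x,y]}$, so these elements form a Lie
subalgebra of $\C\oplus\tg$ complementary to $\C\oplus\tp$. Hence
$U(\tg)=U(\tp)\oplus J$, where $J$ is the left ideal that they generate. Let
$\Pr:U(\tg)\to U(\tp)$ be the projection along $J$. It fixes $x\in\p$ and sends
$x\in\n$ to $\chi(x)+x^\ne$. The {\em finite $W$-algebra}, in the form given in
\cite[\S2.2]{BGK} following \cite[\S2.4]{P2}, is
$$
U(\g,e):=\{u\in U(\tp)\mid \Pr([\widetilde x,u])=0\text{ for all }x\in\n\}.
$$
Since $u\widetilde x\in J$, the condition can also be written $\Pr(\widetilde xu)=0$.

\subsection{Description as a centralizer}\label{sCent}
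Let $\g^\ab=\{x^\ab\mid x\in\g\}$ be another copy of $\g$. Enlarge $\tg$ and $\tp$ to
$$
\cg:=\g^\ab\oplus\tg,\qquad\cp:=\g^\ab\oplus\tp,
$$
where $[x,y^\ab]:=[x,y]^\ab$ for $x,y\in\g$, and $\g^\ab$ commutes with itself and with
$\k^\ne$. Note that $\cp$ contains all of $\g^\ab$. Multiplication identifies $U(\cg)$
with $S(\g^\ab)\otimes U(\tg)$ as a vector space, and we extend $\Pr$ to the projection
$$
\Pr:=\id\otimes\Pr:U(\cg)\longrightarrow S(\g^\ab)\otimes U(\tp)=U(\cp).
$$
Its kernel is the left ideal $\sum_{x\in\n}U(\cg)\widetilde x$.

Choose a basis $\{x_i\}$ of $\g$ made of root vectors and elements of $\t$. Let
$\alpha_i\in\t^*$ be the weight of $x_i$, and let $\{y_i\}$ be the dual basis with
respect to $(.|.)$. Define
$$
\Omega:=\sum_iy_i^\ab x_i\in U(\cg),\qquad
L:=\Pr(\Omega)=\sum_iy_i^\ab\Pr(x_i)\in U(\cp).
$$

\begin{Theorem}\label{cent}
For every $u\in U(\tp)$,
\begin{equation}\label{comm}
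[u,L]=\sum_{x_i\in\n}y_i^\ab\Pr(\widetilde x_iu).
\end{equation}
Consequently $U(\g,e)=\{u\in U(\tp)\mid[u,L]=0\}$. In particular, $U(\g,e)$ is a
subalgebra of $U(\tp)$.
\end{Theorem}

\begin{proof}
The tensor $\sum_iy_i\otimes x_i$ is $\g$-invariant, so $\Omega$ commutes with $\g$. It
also commutes with $\k^\ne$, hence with $u$. As
$\Omega-L=\sum_{x_i\in\n}y_i^\ab\widetilde x_i$, we get
$$
[u,L]=[\Omega-L,u]
=\sum_{x_i\in\n}y_i^\ab\widetilde x_iu-\sum_{x_i\in\n}uy_i^\ab\widetilde x_i.
$$
Now apply $\Pr$. It fixes the left hand side, which lies in $U(\cp)$, and it kills the
last sum. This proves (\ref{comm}). The second assertion follows because the $y_i^\ab$
are linearly independent in the first factor of $S(\g^\ab)\otimes U(\tp)$.
\end{proof}

For $\lambda\in\t^*$, define $t_\lambda\in\t$ by $(t_\lambda|t)=\lambda(t)$ for all
$t\in\t$. Invariance of the form gives
\begin{equation}\label{coroot}
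[x_i,y_i]=t_{\alpha_i}.
\end{equation}
A character $\lambda$ of $\p$, that is, a Lie algebra homomorphism $\p\to\C$, vanishes
on root vectors, so we identify it with its restriction to $\t$. It defines a {\em shift
automorphism} $S_\lambda$ of $U(\cp)$, which sends $x\in\p$ to $x+\lambda(x)$ and fixes
$\g^\ab$ and $\k^\ne$ pointwise. This automorphism preserves $U(\tp)$, and
\begin{equation}\label{shift}
S_\lambda(L)=L+\sum_{x_i\in\t}\lambda(x_i)y_i^\ab=L+t_\lambda^\ab.
\end{equation}

\begin{Remark}
Another consequence of the BRST calculations in \cite{BGK} is now immediate, though we
shall not need it. Using the right ideal generated by the $\widetilde x$ in place of
$J$ gives a right-handed algebra $\overline U(\g,e)\subseteq U(\tp)$. By the mirror
image of Theorem~\ref{cent}, it is the centralizer in $U(\tp)$ of
$\overline L:=\sum_i\Pr(x_i)y_i^\ab$. Let
$\beta:=\sum_{x_i\in\n}\alpha_i=-\sum_{x_i\in\p}\alpha_i$, the trace of $\p$ on
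$\g/\p$. Then $\overline L=L-t_\beta^\ab=S_{-\beta}(L)$ by (\ref{coroot}) and
(\ref{shift}). Hence $\overline U(\g,e)=S_{-\beta}(U(\g,e))$, which is
\cite[Corollary 2.9]{BGK}.
\end{Remark}

\section{The associated graded algebra}

\subsection{The PBW theorem}
Let $I$ be the left ideal of $U(\g)$ generated by the $x-\chi(x)$ for $x\in\m$, and put
$Q:=U(\g)/I$. The ideal $I$ is stable under right multiplication by $\n$, so $\ad\n$
acts on $Q$. Giving $\g(j)$ the degree $j+2$ defines the {\em Kazhdan filtration} on
$U(\g)$, hence on $Q$ and on the space of invariants $Q^\n$. The filtration on $Q$
vanishes in negative degrees, and $\gr Q=\C[e+\m^\perp]$, where $x\in\g$ is regarded as
the function $(x|.)$.

\begin{Theorem}[Premet, Gan--Ginzburg]\label{GG}
Restriction of functions from $e+\m^\perp$ to $e+\g^f$ maps the subspace
$\gr(Q^\n)$ of $\gr Q$ isomorphically onto $\C[e+\g^f]$.
\end{Theorem}

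This is \cite[Theorem 4.1]{GG} for the zero isotropic subspace; compare
\cite[Theorem 4.6]{P1}. It is stated there for the $\ad h$-grading. For an arbitrary
good grading, where the proof is the same, see \cite[\S\S4--5]{W} or the proof of
\cite[Theorem 27]{BG}.

\subsection{Leading terms in $U(\g,e)$}
Filter $U(\tp)$ by giving $\g(j)$ the degree $j+2$ and $\k^\ne$ the degree $1$. For any
ordered homogeneous basis of $\tp$, the space $\F_nU(\tp)$ is spanned by the ordered
monomials of degree at most $n$. So $\F_{-1}U(\tp)=0$ and $\gr U(\tp)=S(\tp)$. We give
subspaces of $U(\tp)$ the induced filtration.

Define a linear map $\zeta:\tp\to\g^e$ by $\zeta(\k^\ne)=0$ and
$$
(\zeta(x)|z)=(x|z)\qquad(x\in\p,\ z\in\g^f).
$$
It extends to a homomorphism of graded algebras $\zeta:S(\tp)\to S(\g^e)$. We translate
Theorem~\ref{GG} into this notation, as is done in \cite[\S\S2.2, 3.2]{BGK}.

\begin{Corollary}\label{pbw}
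The map $\zeta$ restricts to an isomorphism
$\gr U(\g,e)\stackrel{\sim}{\to}S(\g^e)$.
\end{Corollary}

\begin{proof}
Make $Q$ into a $U(\tg)$-module by letting $\g$ act by left multiplication, and $y^\ne$
by right multiplication by $y$. Then $\widetilde x$ acts as $\ad x$ for each $x\in\n$.
The map $\kappa:U(\tp)\to Q$, $u\mapsto u(1+I)$ is filtered, and $\gr\kappa$ is the
algebra isomorphism $S(\tp)\to\C[e+\m^\perp]$ given by $x\mapsto(x|.)$ and
$y^\ne\mapsto(y|.)$. So $\kappa$ is an isomorphism of filtered spaces. As $J$ kills
$1+I$, we have $\kappa(\Pr(\widetilde xu))=(\ad x)\kappa(u)$, whence
$\kappa(U(\g,e))=Q^\n$.

Identify $S(\g^e)$ with $\C[e+\g^f]$ via $x\mapsto(x|.)$. Since $\p\oplus\k$ is
orthogonal to $e$ and $\k$ is orthogonal to $\g^f$, the map $\gr\kappa$ followed by
restriction to $e+\g^f$ is $\zeta$. Now apply Theorem~\ref{GG}.
\end{proof}

\section{The Cartan subquotient}

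\subsection{Restricted weights}\label{sWts}
Let $\g_0$ be a Levi subalgebra of $\g$ containing $\t$ and $e$, and let $\s$ be its
center. Then $\s\subseteq\t^e$, so $\g_0$, which is the centralizer of $\s$, contains
$f$ too. The form, the triple and the good grading all restrict to $\g_0$, and define
$U(\g_0,e)$.

Choose a parabolic subalgebra $\q=\g_0\oplus\g_+$ with nilradical $\g_+$, and let $\g_-$
be the opposite nilradical. Write $\Phi^e_\pm\subset\s^*$ for the set of weights of $\s$
on $\g_\pm$. Some element of $\s$ takes positive integer values on all of $\Phi^e_+$,
hence negative values on $\Phi^e_-=-\Phi^e_+$.

Let $t\in\s$ act on $\cg$ by
$$
t\cdot x:=[t,x],\qquad t\cdot x^\ab:=[t,x]^\ab,\qquad t\cdot y^\ne:=[t,y]^\ne.
$$
Because $\chi([t,\g])=0$, this extends to an action by derivations on $U(\cg)$, and
$t\cdot\widetilde x=\widetilde{[t,x]}$. So $\Pr$ is equivariant, $L$ has weight zero,
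and $U(\g,e)$ is the sum of its weight spaces. From now on a subscript $\alpha\in\s^*$
indicates a weight space. For an $\s$-stable subspace $\a$ of $\cg$, we write
$\a=\a_-\oplus\a_0\oplus\a_+$, where $\a_\pm$ is the sum of the $\a_\alpha$ with
$\alpha\in\Phi^e_\pm$. Put
$$
U(\g,e)_\sharp:=\sum_{\alpha\in\Phi^e_+}U(\g,e)\,U(\g,e)_\alpha,\qquad
U(\g,e)_{0,\sharp}:=U(\g,e)_0\cap U(\g,e)_\sharp.
$$
The constructions of Section 2, applied to $\g_0$, produce the algebras $\tp_0$ and
$\cp_0$ and the element
$$
L_0=\sum_{x_i\in\g_0}y_i^\ab\Pr(x_i)\in U(\cp_0).
$$

\subsection{The Harish-Chandra projection}\label{sHC}
Order a basis of homogeneous weight vectors for $\cp$ so that $\cp_-$ comes first, then
$\cp_0$, then $\cp_+$. By weights, brackets within $\cp_+$ or within $\cp_-$ have no
scalar part, and these are Lie subalgebras. So $U(\cp)\cp_+$ is spanned by the ordered
monomials having a factor in $\cp_+$, and $\cp_-U(\cp)$ by those having a factor in
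$\cp_-$. A monomial of weight zero has a factor of one kind if and only if it has a
factor of the other. Therefore
$$
U(\cp)_0\cap U(\cp)\cp_+=U(\cp)_0\cap\cp_-U(\cp)
$$
is a two-sided ideal of $U(\cp)_0$, complementary to the subalgebra $U(\cp_0)$.
Projection along this ideal is an algebra homomorphism
$$
\pi:U(\cp)_0\longrightarrow U(\cp_0).
$$
It restricts to the projection $U(\tp)_0\to U(\tp_0)$ along $U(\tp)_0\cap U(\tp)\tp_+$.

Let $\gamma$ be the character of $\p_0$ given by its trace on $\g_-/\p_-$, and let
$\sigma$ be the character of $\g_0$ given by its trace on $\g_+$. As elements of $\t^*$,
$$
\gamma=\sum_{x_i\in\n_-}\alpha_i,\qquad
\sigma=\sum_{x_i\in\g_+}\alpha_i=-\gamma-\sum_{x_i\in\p_-}\alpha_i.
$$

\begin{Lemma}\label{key}
We have $S_{-\gamma}(\pi(L))=L_0+t_\sigma^\ab$, and $t_\sigma^\ab$ is central in
$U(\cp_0)$.
\end{Lemma}

\begin{proof}
Consider the terms $y_i^\ab\Pr(x_i)$ of $L$. Those with $x_i\in\g_0$ add up to $L_0$,
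which is fixed by $\pi$. If $x_i\in\g_+$, then $\Pr(x_i)\in\cp_+$ and $\pi$ kills the
term. If $x_i\in\g_-$, then $y_i^\ab\in\cp_+$, so $\pi$ kills the product in the
opposite order. In this case (\ref{coroot}) gives
$$
\pi\big(y_i^\ab\Pr(x_i)\big)=[y_i^\ab,\Pr(x_i)]=
\begin{cases}
-t_{\alpha_i}^\ab&\text{if }x_i\in\p_-,\\
0&\text{if }x_i\in\n_-.
\end{cases}
$$
Thus $\pi(L)=L_0+t_{\gamma+\sigma}^\ab$. By (\ref{shift}) for $\g_0$ we have
$S_{-\gamma}(L_0)=L_0-t_\gamma^\ab$, and the formula follows.

The linear forms $(t_\sigma|.)$ and $\sigma$ on $\g_0$ coincide, since they agree on
$\t$ and vanish on root vectors. So $([t_\sigma,x]|y)=\sigma([x,y])=0$ for all
$x,y\in\g_0$. Hence $t_\sigma$ is central in $\g_0$, and $t_\sigma^\ab$ is central in
$U(\cp_0)$.
\end{proof}

\subsection{The main theorem}
The case of the following theorem in which $\g_0$ is the centralizer of $\t^e$ is
exactly \cite[Theorem 4.3]{BGK}, with the same $\pi$ and the same $\gamma$. In that case
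$\s=\t^e$ and $e$ is distinguished in $\g_0$. The grading of $\g_0$ is then even
\cite[5.7.6]{C}, which is why $\tp_0$ appears there as $\p_0$.

\begin{Theorem}\label{main}
The map $S_{-\gamma}\circ\pi:U(\tp)_0\to U(\tp_0)$ restricts to a surjective algebra
homomorphism
$$
\pi_{-\gamma}:U(\g,e)_0\twoheadrightarrow U(\g_0,e),
$$
whose kernel is $U(\g,e)_{0,\sharp}$. It therefore induces an isomorphism
$U(\g,e)_0/U(\g,e)_{0,\sharp}\cong U(\g_0,e)$.
\end{Theorem}

\begin{proof}
{\em The image lies in $U(\g_0,e)$.}
Let $u\in U(\g,e)_0$. By Theorem~\ref{cent}, $u$ and $L$ are commuting elements of
$U(\cp)_0$. Their images under the algebra homomorphism $S_{-\gamma}\circ\pi$ commute
too. By Lemma~\ref{key}, this says that $S_{-\gamma}(\pi(u))\in U(\tp_0)$ commutes with
$L_0$. So it belongs to $U(\g_0,e)$, by Theorem~\ref{cent} for $\g_0$.

\smallskip
{\em Surjectivity.}
The filtration on $U(\tp)$ is $\s$-stable, so passing to $\gr$ commutes with taking
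weight spaces. Evaluating on ordered monomials shows that $S_{-\gamma}\circ\pi$ is
filtered, and that the induced map $S(\tp)_0\to S(\tp_0)$ sets the variables in
$\tp_\pm$ equal to zero. The map $\zeta$ preserves weights, and on $\tp_0$ it agrees
with its analogue $\zeta_0$ for $\g_0$. Using Corollary~\ref{pbw} for $\g$ and $\g_0$,
we obtain a commutative square
\begin{equation}\label{square}
\begin{CD}
\gr U(\g,e)_0@>\zeta>\sim>S(\g^e)_0\\
@V\gr\pi_{-\gamma}VV@VVrV\\
\gr U(\g_0,e)@>\zeta_0>\sim>S(\g^e_0)
\end{CD}
\end{equation}
in which $r$ sets the variables in $\g^e_\pm$ equal to zero. As $r$ is onto, so is
$\gr\pi_{-\gamma}$. By induction on degree, so is $\pi_{-\gamma}$.

\smallskip
{\em The kernel.}
Choose a basis $e_1,\dots,e_m$ of $\g^e_+$, with $e_k$ homogeneous of Kazhdan degree
$d_k$ and weight $\nu_k\in\Phi^e_+$. By Corollary~\ref{pbw} there are
$E_k\in\F_{d_k}U(\g,e)_{\nu_k}$ with $\zeta(\gr_{d_k}E_k)=e_k$. Put
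$K:=\sum_kU(\g,e)_{-\nu_k}E_k$. An ordered monomial whose weight lies in $\Phi^e_+$ ends
with a factor of positive weight, so $U(\g,e)_\sharp\subseteq U(\tp)\tp_+$. Hence
\begin{equation}\label{chain}
K\subseteq U(\g,e)_{0,\sharp}\subseteq\ker\pi_{-\gamma}.
\end{equation}
We show by induction on $n$ that each $u\in\F_nU(\g,e)_0$ with $\pi_{-\gamma}(u)=0$
lies in $K$. There is nothing to prove for $n<0$. By (\ref{square}), $\zeta(\gr_nu)$ is
a combination of weight zero monomials that involve a variable of non-zero weight. Each
such monomial involves some $e_k$. So $\zeta(\gr_nu)=\sum_ka_ke_k$, with
$a_k\in S(\g^e)$ of weight $-\nu_k$ and degree $n-d_k$. Use Corollary~\ref{pbw} to lift
$a_k$ to $A_k\in\F_{n-d_k}U(\g,e)_{-\nu_k}$. Then $u-\sum_kA_kE_k$ lies in
$\F_{n-1}U(\g,e)_0$, and it is killed by $\pi_{-\gamma}$ because of (\ref{chain}). By
induction it lies in $K$, hence so does $u$. Thus both inclusions in (\ref{chain}) are
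equalities.
\end{proof}

\begin{Remark}
In \cite{BGK}, the left ideal $U(\g,e)_\sharp$ is described both as in \S\ref{sWts} and
as $\sum_kU(\g,e)E_k$. The zero weight space of the latter is $K$, so the proof covers
either description directly.
\end{Remark}

\section{An example}\label{sEx}

Let $\g=\gl_3(\C)$ with the trace form, let $\t$ consist of the diagonal matrices, and
take the matrix unit $e=e_{23}$. Use the even good grading for which $\n$ is spanned by
$e_{31}$ and $e_{32}$. Let $\g_0=\gl_1(\C)\oplus\gl_2(\C)$, and let $\g_+$ be spanned by
$e_{12}$ and $e_{13}$. Then $\n_0=\C e_{32}$, $\p_-=\C e_{21}$, $\n_-=\C e_{31}$ and
$t_\gamma=e_{33}-e_{11}$.

The element $u=e_{21}e_{13}$ of $U(\p)_0$ has $\pi(u)=0$, whereas
$$
\pi(\Pr([e_{32},u]))=\pi(e_{33}-e_{11}-e_{21}e_{12})=e_{33}-e_{11}.
$$
So $\ker\pi$ is not stable under $\n_0$, and no shift can make $\pi$ equivariant. The
centralizer description avoids this obstruction. Here
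$$
L=L_0+e_{21}^\ab e_{12}+e_{31}^\ab e_{13}+e_{12}^\ab e_{21},\qquad
\pi(L)=L_0+(e_{11}-e_{22})^\ab.
$$
The shift $S_{-\gamma}$ adds $(e_{11}-e_{33})^\ab$, which completes the extra term to
the central element $(2e_{11}-e_{22}-e_{33})^\ab$ of $U(\cp_0)$.

\end{document}
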